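\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\W{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Taming Cantor sets with bounded geometry]{A short proof of the uniformization theorem for Cantor sets with bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vellis proved that the compact, uniformly perfect and uniformly disconnected subsets of $\R^n$ are exactly the subsets of $\R^n$ that are images of the ternary Cantor set under quasisymmetric homeomorphisms of $\R^{n+1}$. We give a short proof of this theorem in its quantitative form. The homeomorphism is an infinite composition of rescaled copies of finitely many diffeomorphisms. From quasiconformal theory we use only that quasiconformal maps of $\R^{n+1}$ are quasisymmetric.
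\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To \emph{uniformize} a metric space quasisymmetrically is to parametrize it by a model space with controlled distortion of ratios of distances. Criteria for doing so are known when the model is, for instance, the circle \cite{TV80} or the $2$-sphere \cite{BK02}. In this note the model is the ternary Cantor set $\C\subset[0,1]$, and the criterion consists of two scale-invariant conditions.

Let $c\geq1$ and let $X$ be a metric space. We call $X$ \emph{$c$-uniformly perfect} if it has at least two points and $B(x,r)\setminus B(x,r/c)\neq\emptyset$ whenever $x\in X$ and $0<r<\diam X$. We call $X$ \emph{$c$-uniformly disconnected} if, whenever $0<r<\frac14\diam X$, each point of $X$ belongs to a set $E\subset X$ with $\diam E\leq r$ and $\dist(E,X\setminus E)\geq r/c$.

David and Semmes \cite[Proposition 15.11]{DS97} showed that, among compact doubling spaces, these conditions single out the quasisymmetric images of $\C$. For subsets of the plane, MacManus obtained an ambient map.

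\begin{theorem}[{\cite[Theorem 3]{Mac99}}]\label{thm:MM}
The images of $\C$ under quasisymmetric homeomorphisms of $\R^2$ are precisely the compact, uniformly perfect and uniformly disconnected subsets of $\R^2$.
\end{theorem}

A self-similar Antoine necklace shows that $\R^2$ cannot be replaced by $\R^3$ here. Vellis discovered that one extra dimension always removes the obstruction. In the statement, and below, $\R^n$ is regarded as the hyperplane $\R^n\times\{0\}$ of $\R^{n+1}$.

\begin{maintheorem}[{\cite[Theorem 1]{Vel21}}]\label{thm:main}
Let $n\geq1$. A compact set $X\subset\R^n$ is uniformly perfect and uniformly disconnected if and only if $X=F(\C)$ for some quasisymmetric homeomorphism $F:\R^{n+1}\to\R^{n+1}$.
\end{maintheorem}

This theorem has been used to realize such sets as Julia sets of uniformly quasiregular maps \cite{FV21,Nic26}. Our purpose is to give it a simpler proof. As in \cite{Vel21}, the distortion of $F$ depends only on $n$ and $c$. Run without uniform perfectness, the same construction proves the following statement, which for $n\geq3$ is \cite[Corollary 1]{Vel21}.

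\begin{maincor}\label{cor:main}
Every bounded uniformly disconnected subset of $\R^n$, $n\geq 1$, is contained in $F(\C)$ for some quasisymmetric homeomorphism $F$ of $\R^{n+1}$.
\end{maincor}

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite{Vel21}. It starts from the David--Semmes parametrization of $X$, sorts the pieces of $X$ at each scale into well separated families, and gives each family a height. The heights add up to a Lipschitz function. After extension, this function defines a shear of $\R^{n+1}$ that puts the pieces into disjoint cubes. The regions between the cubes are then mapped by a bi-Lipschitz extension theorem for cubes with holes, which is deduced from Sullivan's annulus theorem \cite{Sul79,TV81}. A removability theorem finishes the argument.

We do not put the pieces into disjoint cubes. We enclose each piece in a prism whose base is a grid neighborhood of the piece in $\R^n$, however knotted or linked these neighborhoods may be, and we place a \emph{vertical} copy of $\C$ in every prism. Inside a given prism, the prisms of the next generation have disjoint bases, so they can be moved vertically to disjoint ranges of heights. After that they can be moved horizontally, again without collisions, until their Cantor sets line up to form the Cantor set of the large prism. The resulting diffeomorphism is a similarity on each small prism, so distortion does not accumulate when the step is repeated. Up to scaling only finitely many configurations occur, so the step itself needs no distortion estimate. Thus the David--Semmes theorem, the sorting, the Lipschitz shear, the bi-Lipschitz extension theorem, the annulus theorem and removability all drop out. Our construction produces its own parametrization of $X$, whereas that of \cite{Vel21} extends a given one.

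Several ingredients are borrowed. Separating the pieces of $X$ by height is the idea of \cite{Vel21}, and a vertical move followed by a horizontal one is Klee's trick \cite{Kle55}. Grid neighborhoods of uniformly disconnected sets are used in \cite{Mac99,BV19}. Iterating maps that are similarities on the pieces of the next generation is a classical device; see Gehring and V\"ais\"al\"a \cite{GV73}. Uniform bounds are drawn from the finiteness of a list of configurations in \cite[Section 3]{Vel21}, and in the work on self-similar and finite type defining sequences of Semmes \cite{Sem96} and of Pankka and Wu \cite{PW14}.

Section \ref{sec:prelim} contains the definitions and the easy implication of Theorem \ref{thm:main}. The basic step is carried out in \S\ref{sec:ext}, and it is iterated in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls. A \emph{homothety} of $\R^d$ is a map $z\mapsto\lambda z+a$ with $\lambda>0$ and $a\in\R^d$. A diffeomorphism of $\R^d$ is \emph{supported in} an open set if it is the identity outside a compact subset of that set.

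Given a homeomorphism $\eta$ of $[0,\infty)$, a homeomorphism $f$ between Euclidean sets is \emph{$\eta$-quasisymmetric} if
\begin{equation}\label{eq:qs}
|f(x)-f(y)|\leq\eta\left(\frac{|x-y|}{|x-z|}\right)|f(x)-f(z)|
\end{equation}
for all $x,y,z$ in its domain with $x\neq z$. A diffeomorphism $g$ of $\R^d$ is \emph{$K$-quasiconformal} if its \emph{dilatation} $\|g'(z)\|\,\|g'(z)^{-1}\|$ is at most $K$ at every point $z$. This property is preserved by taking inverses and by composing with homotheties. A compactly supported diffeomorphism has it for some $K$. We use the following classical fact.

\begin{theorem}[{see \cite[Theorem 11.14]{Hei01}}]\label{thm:qcqs}
For $d\geq2$, every $K$-quasiconformal diffeomorphism of $\R^d$ is $\eta$-quasisymmetric, where $\eta$ depends only on $d$ and $K$.
\end{theorem}

The next two lemmas are standard, and we prove them for completeness.

\begin{lemma}\label{lem:limit}
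Let $F_k$ be $\eta$-quasisymmetric homeomorphisms of $\R^d$ that equal the identity outside a fixed ball and converge uniformly to $F$. Then $F$ is an $\eta$-quasisymmetric homeomorphism of $\R^d$.
\end{lemma}

\begin{proof}
The map $F$ is continuous, proper and nonconstant, and it satisfies \eqref{eq:qs}. It is injective, since by \eqref{eq:qs} an equality $F(x)=F(z)$ with $x\neq z$ would make it constant. It is surjective, since it maps any subsequential limit of the bounded sequence $F_k^{-1}(y)$ to $y$.
\end{proof}

Let $\sigma_1(t)=t/3$ and $\sigma_2(t)=(t+2)/3$. For a word $w=i_1\cdots i_j$ in the letters $1,2$, put $|w|=j$, $\sigma_w=\sigma_{i_1}\circ\cdots\circ\sigma_{i_j}$ and $\C_w=\sigma_w(\C)$.

\begin{lemma}\label{lem:easy}
If $f:\C\to X$ is an $\eta$-quasisymmetric homeomorphism, then $X$ is $c$-uniformly perfect and $c$-uniformly disconnected with $c=4\eta(3)$.
\end{lemma}

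\begin{proof}
Let $x\in X$ and $0<r<\diam X$. Take the shortest word $w$ for which $E=f(\C_w)$ contains $x$ and has diameter less than $r$, and let $v$ be $w$ without its last letter. If $y\in\C_w$, $z\in\C$ and $|y-z|\geq3^{-|w|}=\frac13\diam\C_v$, then \eqref{eq:qs} gives
\[ r\leq\diam f(\C_v)\leq2\eta(3)|f(y)-f(z)|.\]
This applies whenever $z\notin\C_w$, so $\dist(E,X\setminus E)\geq2r/c$. It also applies to the two extreme points of $\C_w$, so one of their images lies in $B(x,r)\setminus B(x,r/c)$.
\end{proof}

\section{A smooth extension result}\label{sec:ext}

The following version of Klee's trick is where the extra dimension is used. It is purely qualitative. We write points of $\R^{n+1}$ as $(x,t)\in\R^n\times\R$ and call $t$ the \emph{height}.

\begin{proposition}\label{prop:ext}
Let $U\subset\R^n$ be a connected open set and $T\subset\R$ an open interval. Let $P_i=A_i\times S$ for $1\leq i\leq m$, where $A_1,\dots,A_m\subset\R^n$ are disjoint nonempty compact sets and $S$ is a compact interval. Suppose that $h_1,\dots,h_m$ are homotheties of $\R^{n+1}$ such that
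\begin{enumerate}
\item for each $i$, the convex hull of $P_i$ and that of $h_i(P_i)$ lie in $U\times T$;
\item the sets $h_1(P_1),\dots,h_m(P_m)$ have pairwise disjoint ranges of heights.
\end{enumerate}
Then some diffeomorphism of $\R^{n+1}$ supported in $U\times T$ agrees with $h_i$ on $P_i$ for every $i$.
\end{proposition}

\begin{proof}
Write $h_i(x,t)=(u_i(x),v_i(t))$ and pick $a_i\in A_i$. Shrink $A_i$ towards $a_i$, slide the small copy along a polygonal path in $U$ from $a_i$ to $u_i(a_i)$, and expand it about $u_i(a_i)$ until it becomes $u_i(A_i)$. The first and third moves stay in $U$ by (1), and the second does if the copy is small enough. This gives a piecewise linear path $u_{i,s}$, $1\leq s\leq2$, of homotheties of $\R^n$ from the identity to $u_i$, with $u_{i,s}(A_i)\subset U$. The invertible affine maps
\[
\phi_{i,s}(x,t)=
\begin{cases}
\bigl(x,\,(1-s)t+sv_i(t)\bigr), & 0\leq s\leq1,\\
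\bigl(u_{i,s}(x),\,v_i(t)\bigr), & 1\leq s\leq2,
\end{cases}
\]
join the identity to $h_i$. For each $s$ the sets $\phi_{i,s}(P_i)$ lie in $U\times T$. They are pairwise disjoint: for $s\leq1$ because the $A_i$ are, and for $s\geq1$ by (2). After a common change of the parameter $s$ that pauses at the finitely many corners, the maps $\phi_{i,s}$ depend smoothly on $s$.

We finish with the usual isotopy extension argument (cf.\ \cite[Chapter 8]{Hir76}). The tracks $\{(s,\phi_{i,s}(z)):0\leq s\leq 2,\ z\in P_i\}$ are disjoint compact subsets of $\R\times U\times T$. Choose $\theta_i\in C_c^\infty(\R\times U\times T)$ equal to $1$ on the $i$-th track and to $0$ on the others, and consider the time-dependent vector field
\[ Z(s,z)=\sum_{i=1}^m\theta_i(s,z)\,(\partial_s\phi_{i,s})\bigl(\phi_{i,s}^{-1}(z)\bigr).\]
For $z\in P_i$, the curve $s\mapsto\phi_{i,s}(z)$ is an integral curve of $Z$. Hence the flow of $Z$ from time $0$ to time $2$ is the required diffeomorphism.
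\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:proof}

In view of Lemma \ref{lem:easy}, Theorem \ref{thm:main} reduces to the following quantitative statement.

\begin{theorem}[{\cite[Theorem 4.1]{Vel21}}]\label{thm:quant}
For all $n\geq1$ and $c\geq1$ there is $\eta$ such that every compact, $c$-uniformly perfect and $c$-uniformly disconnected set $X\subset\R^n$ is the image of $\C$ under an $\eta$-quasisymmetric homeomorphism of $\R^{n+1}$.
\end{theorem}

We first describe the bases of the prisms. Set $D=15c\sqrt n$ and fix integers $l$, $M$ and $b$, depending only on $n$ and $c$, with
\[ 3^l\geq2D,\qquad M=2^l,\qquad b>6D(2c)^M.\]
Put $r_k=b^{-k}$ for $k\geq0$.

Let $X\subset\R^n$ be a bounded $c$-uniformly disconnected set with at least two points. After a homothety, $0\in X$ and $\diam X=\frac14$. A \emph{$k$-cube} is a cube of the form
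\[ r_k\bigl(p+(-\tfrac23,\tfrac23)^n\bigr),\qquad p\in\Z^n,\]
that meets $X$. A \emph{$k$-cell} is a connected component of the union of the $k$-cubes. The $k$-cells are finite in number, they cover $X$, and each of them meets $X$. The only $0$-cube is $(-\frac23,\frac23)^n$.

\begin{lemma}\label{lem:cells}
For every $k\geq0$ the following hold.
\begin{enumerate}
\item Distinct $k$-cells have disjoint closures.
\item Every $k$-cell has diameter at most $Dr_k$.
\item If $V$ is a $(k+1)$-cell, then the convex hull of $\overline V$ lies in a $k$-cell $U$. We call $V$ a \emph{child} of $U$.
\item If $X$ is $c$-uniformly perfect, then every $k$-cell has at least $M$ children.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two $k$-cubes with centers $r_kp$ and $r_kq$ intersect if $\|p-q\|_\infty\leq1$, and have disjoint closures otherwise.

(2) Let $U$ be a $k$-cell, $x\in X\cap U$ and $\rho=3\sqrt n\,r_k$. There is a set $E\subset X$ containing $x$, of diameter at most $4c\rho$, that contains all points of $X$ at distance less than $\rho$ from $E$. Indeed, use uniform disconnectedness with $r=c\rho$ if $c\rho<\frac14\diam X$, and take $E=X$ otherwise. The $k$-cubes have diameter less than $\rho/2$, so if one of them meets $E$, then so does every $k$-cube that intersects it. Hence all cubes of $U$ meet $E$, and $\diam U\leq4c\rho+\rho\leq Dr_k$.

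(3) For each $x\in X$, the ball $B(x,r_k/6)$ lies in the $k$-cube centered at a point of $r_k\Z^n$ nearest to $x$. For $x\in X\cap V$, this ball contains $\overline V$ by (2), since $b>6D$.

(4) Let $U$ be a $k$-cell, $x\in X\cap U$ and $\rho_j=(2c)^{-j}r_k/6$. Uniform perfectness gives points $x_0,\dots,x_{M-1}\in X$ with $2\rho_{j+1}\leq|x_j-x|<\rho_j$. They lie in $B(x,r_k/6)\subset U$, and for $i<j$ we have $|x_i-x_j|>\rho_{i+1}\geq\rho_M>Dr_{k+1}$. By (2) and (3), they belong to distinct children of $U$.
\end{proof}

Next we describe the heights. For each $m\geq1$ fix a list $\W_m$ of $m$ words of length at least $l$, none of them a prefix of another, such that
\begin{equation}\label{eq:cover}
\bigcup_{w\in\W_m}\C_w=\C\qquad\text{if } m\geq M.
\end{equation}
For $m\leq M$, take any $m$ distinct words of length $l$. For $m>M$, replace one word $w$ of $\W_{m-1}$ by $w1$ and $w2$.

Let $J=(-\frac13,\frac43)$. The intervals $\sigma_1(\overline J)=[-\frac19,\frac49]$ and $\sigma_2(\overline J)=[\frac59,\frac{10}9]$ are disjoint subsets of $J$. Consequently, so are the intervals $\sigma_w(\overline J)$, $w\in\W_m$.

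\begin{proof}[Proof of Theorem \ref{thm:quant}]
For each $k$-cell $U$, let $p_U$ be the center of one of its $k$-cubes. Define a prism and a vertical Cantor set inside it by
\[ \widehat U=U\times r_kJ,\qquad Y_U=\{p_U\}\times r_k\C.\]

\emph{Step 1: one cell.} We claim that there is $K$, depending only on $n$ and $c$, with the following property. For every $k$-cell $U$, with children $V_1,\dots,V_m$, there is a $K$-quasiconformal diffeomorphism $g_U$ of $\R^{n+1}$ that is supported in $\widehat U$, is a homothety on each $\widehat V_i$, and satisfies
\begin{equation}\label{eq:match}
g_U(Y_{V_1}\cup\dots\cup Y_{V_m})=Y_U.
\end{equation}

Write $\W_m=(w_1,\dots,w_m)$, let $P_i$ be the closure of $\widehat V_i$, and define homotheties $h_i$ by
\[ h_i\bigl(p_{V_i}+r_{k+1}x,\ r_{k+1}t\bigr)=\bigl(p_U+3^{-|w_i|}r_kx,\ r_k\sigma_{w_i}(t)\bigr).\]
The bases $\overline{V_i}$ are disjoint and the convex hull of each $P_i$ lies in $\widehat U$, by parts (1) and (3) of Lemma \ref{lem:cells}. By part (2) and the inequality $3^{-l}D\leq\frac12$,
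\[ h_i(P_i)\subset\overline B(p_U,r_k/2)\times r_k\sigma_{w_i}(\overline J).\]
The sets on the right are convex subsets of $\widehat U$ with disjoint ranges of heights. So Proposition \ref{prop:ext} gives a diffeomorphism $g_U$ supported in $\widehat U$ that equals $h_i$ on $P_i$. Since $h_i(Y_{V_i})=\{p_U\}\times r_k\C_{w_i}$, equation \eqref{eq:match} follows from \eqref{eq:cover} and Lemma \ref{lem:cells}(4).

To obtain a uniform $K$, normalize by the homothety $z\mapsto(z-(p_U,0))/r_k$. The centers of the cubes that make up $U,V_1,\dots,V_m$ then lie in the finite set $b^{-1}\Z^n\cap\overline B(0,D)$. Hence, as $X$, $k$ and $U$ vary with $n$ and $c$ fixed, only finitely many normalized configurations
\[ (U;\ V_1,\dots,V_m;\ p_{V_1},\dots,p_{V_m})\]
occur. Each of them determines the normalized prisms and the normalized maps $h_i$. Apply Proposition \ref{prop:ext} once for each configuration, and take $g_U$ to be the chosen diffeomorphism, conjugated back by the normalizing homothety. The claim holds with $K$ the largest dilatation of these finitely many compactly supported diffeomorphisms.

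\emph{Step 2: composition.} Let $g_k$ be the diffeomorphism that equals $g_U$ on $\widehat U$ for each $k$-cell $U$, and the identity elsewhere. Put $G_0=\mathrm{id}$ and $G_{k+1}=G_k\circ g_k$. We show by induction that $G_k$ is $K$-quasiconformal and is a homothety on the prism of each $k$-cell.

This is clear for $k=0$. Assume it for $k$, and let $U$ be a $k$-cell. Since $g_U(\widehat U)=\widehat U$, the restriction of $G_{k+1}$ to $\widehat U$ is $g_U$ followed by a homothety. It therefore has dilatation at most $K$, and it is a homothety on the prism of each child of $U$. Near any point that lies in no such $\widehat U$, we have $G_{k+1}=G_k$. This completes the induction.

\emph{Step 3: the limit.} By Theorem \ref{thm:qcqs}, the maps $F_k=G_k^{-1}$ are $\eta$-quasisymmetric with $\eta$ depending only on $n$ and $c$. They equal the identity outside the prism of the $0$-cell. The prisms of the $k$-cells have diameter at most $(D+2)r_k$, and $F_{k+1}=g_k^{-1}\circ F_k$, so
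\[ \|F_{k+1}-F_k\|_\infty\leq(D+2)r_k.\]
Thus $F_k$ converges uniformly, and by Lemma \ref{lem:limit} the limit $F$ is an $\eta$-quasisymmetric homeomorphism of $\R^{n+1}$.

Let $Y_k$ be the union of the sets $Y_U$ over all $k$-cells $U$. By \eqref{eq:match} we have $g_k(Y_{k+1})=Y_k$, and hence $Y_k=F_k(Y_0)$. The prisms of the $k$-cells cover both $X$ and $Y_k$, and each of them meets both sets, so $Y_k\to X$ in the Hausdorff distance. As $X$ is compact, $X=F(Y_0)$. Finally, $Y_0=\{0\}\times\C$ is the image of $\C$ under a rotation of $\R^{n+1}$, and we precompose $F$ with this rotation.
\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}

We may assume that $X$ has at least two points, and we repeat the construction above. Compactness was used only to identify $X$ with $F(Y_0)$. Uniform perfectness was used only for the equality in \eqref{eq:match}, and without it the left side of \eqref{eq:match} is still contained in the right side. Hence $Y_k\subset F_k(Y_0)$ for all $k$. Every point of $X$ is within $(D+2)r_k$ of $Y_k$, so letting $k\to\infty$ gives $X\subset F(Y_0)$. \qed

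\end{document}
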